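# Conjugate filtering in multivariate dynamic models under arbitrary observation patterns, and its minimal dimension

Claude

*Autonomous unpublished manuscript*

## Abstract

Counterfactual forecasting with a multivariate dynamic linear model requires Bayesian updating when only some of the series are observed. Existing conjugate theory covers nested sets of observed series. For an unknown constant variance matrix, we construct a family of distributions that is closed under evolution and under updating on any subset of the series. When the state evolution matrices are invertible, its parameters are minimal sufficient, and we find their exact dimension for every schedule of observations. In almost every time-invariant model this dimension is given by a simple counting rule, and it stays bounded exactly when the patterns are eventually nested. With volatility discounting we determine the dimension up to an additive constant. In that case a single non-nested pair of series can force linear growth.

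*Keywords:* Bayesian forecasting, Conjugate priors, Finite-dimensional filters, Missing data, Staggered roll-out, Total positivity

## 1 Introduction

In a causal study of several time series, the untreated outcome of a series is missing whenever that series is under treatment. Li, Tierney, Hellmayr and West (2024) use this view in the multivariate dynamic linear model (MVDLM; Quintana and West, 1987; Prado et al., 2021, chap. 10). Their Theorem 1 shows that a two-block family of conditional normal-inverse Wishart priors, the NIW-CNIW family, is conjugate. Analysis is then exact when the observed set is always either the full vector or one fixed set of controls. They leave staggered roll-out as an open problem. Late entry of series, treatments that switch on and off, and sporadic gaps raise a harder problem, because the observed sets are no longer nested.

The nested case rests on the factorization of Anderson (1957). Its Bayesian forms include Liu (1993), Brown et al. (1994) and, in dynamic models, Corradi and Guagnano (1993). For independent samples, Andersson and Perlman (1991) handle non-nested patterns by imposing conditional independences on the variance matrix. Triantafyllopoulos (2008) suggests MVDLM recursions of fixed size for arbitrary missing entries; our results show that no such recursion can give the exact posterior in general. Creal et al. (2026) give matrix Kalman recursions that allow missing rows or columns, with variance matrices held fixed inside the filter. The existence of finite-dimensional filters has been studied in other models (e.g. Hazewinkel et al., 1983; Runggaldier and Spizzichino, 2001). We know of no earlier result on the size of an exact MVDLM filter under non-nested patterns.

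This paper removes the restriction on patterns and finds what its removal costs. Theorem 1 gives a conjugate analysis for every schedule. Theorem 2 shows that no exact analysis can use fewer parameters. Theorem 3 reduces the number of parameters to a count on the schedule, and Theorem 4 treats discounted volatility. Proofs are in the appendices.

## 2 Multivariate Dynamic Models with Partial Observation

### 2.1 Model Structure

The $q$-vector $y_t$ and the $p\times q$ state matrix $\Theta_t$ satisfy
$$y_t'=F_t'\Theta_t+\nu_t',\quad \nu_t\sim N(0,\Sigma),\qquad \Theta_t=G_t\Theta_{t-1}+\Omega_t,\quad \Omega_t\sim N(0,W_t,\Sigma),$$
with independent noise terms. The sequences $F_t$, $G_t$ and $W_t\succeq0$ are known and do not depend on the data. Initially $\Theta_0|\Sigma\sim N(0,C_0,\Sigma)$; a non-zero prior mean is removed by centring. The prior density $p_0(\Sigma)$ is continuous and positive on the symmetric positive definite (s.p.d.) matrices.

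At time $t$ we observe $y_{tj}$ for $j$ in a *pattern* $O_t\subseteq\{1,\dots,q\}$. The *schedule* $O_1,O_2,\dots$ is treated as fixed, and $\mathcal D_t$ denotes the data up to time $t$. Put
$$T_j(t)=\{s\le t: j\in O_s\}.$$
Two sets are *incomparable* if neither contains the other. A schedule is *nested* if no two of its patterns are incomparable. A subscript $S$ selects a subvector, a set of columns or a principal submatrix.

### 2.2 Bayesian Analysis and Filter Dimension

Volatility is controlled by a discount factor $\beta\in(0,1]$. Between observations, the law of the state given $\Sigma$ is propagated by the state equation, and the margin for $\Sigma$ becomes
$$p(\Sigma|\mathcal D_{t-1})^{\beta}\,\pi(\Sigma)^{1-\beta},\quad\text{normalized}.\tag{1}$$
Here $\pi$ is a fixed positive continuous function for which normalization is possible. The choice $\pi=p_0$ always qualifies, by Hölder's inequality. This is power discounting (Smith, 1979; Kulhavý and Zarrop, 1993).

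For $\pi=|\Sigma|^{-(q+1)/2}$, rule (1) sends $IW(n,D)$ to $IW(\beta n-(1-\beta)(q-1),\beta D)$, which is the usual MVDLM rule. We use (1) because it is defined for every posterior and needs no ordering of the series. When $\beta=1$, the matrix $\Sigma$ is constant.

The *filter dimension* $d_t(\beta)$ is the least $d$ for which some map from the data to $\mathbb R^d$, continuous on a dense open set, determines $p(\Theta_t,\Sigma|\mathcal D_t)$. The map need not be recursive. Lower bounds on $d_t(\beta)$ therefore apply to any conjugate family whose parameters depend continuously on the data.

### 2.3 Nested Patterns

We first record the multi-block form of the theorem of Li et al. It follows from the classical factorization and serves as our baseline.

Let $\emptyset=S_0\subsetneq S_1\subsetneq\dots\subsetneq S_K=\{1,\dots,q\}$. Let $\Gamma_k$ and $\Psi_k$ be the regression and residual variance matrices, under $\Sigma$, of block $S_k\setminus S_{k-1}$ on $S_{k-1}$. Put $R_k=(-\Gamma_k,I)$ and $\Xi_k=\Theta_{S_k}R_k'$. A distribution is *compositional* if the triples $(\Xi_k,\Gamma_k,\Psi_k)$ are independent and
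$$\Xi_k|\Gamma_k,\Psi_k\sim N(Z_kR_k',C_k,\Psi_k),\qquad p(\Gamma_k,\Psi_k)\propto|\Psi_k|^{-m_k/2}\operatorname{etr}(-\Psi_k^{-1}R_kH_kR_k'/2).$$
For $K=2$ this is the NIW-CNIW family, with shifted degrees of freedom $m_k$.

**Proposition 1.** *The compositional family is closed under state evolution, and under (1) if $\pi=|\Sigma|^{-(q+1)/2}$ or $\pi$ is a compositional margin. On observing $y_{S_l}$, blocks $k>l$ are unchanged. For $k\le l$, with $z_k=y_{S_k}-Z_k'F$ and $v_k=1+F'C_kF$,*
$$Z_k\leftarrow Z_k+\frac{C_kFz_k'}{v_k},\quad C_k\leftarrow C_k-\frac{C_kFF'C_k}{v_k},\quad m_k\leftarrow m_k+1,\quad H_k\leftarrow H_k+\frac{z_kz_k'}{v_k}.$$

The case $K=l=2$ is Theorem 1 of Li et al. General $K$ covers staggered roll-out when all series start together.

## 3 Conjugate Analysis for Arbitrary Patterns

### 3.1 Pooled Observations and the Core

Consider the univariate model
$$\eta_s=F_s'\theta_s+\epsilon_s,\qquad \theta_s=G_s\theta_{s-1}+\omega_s,$$
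with $\theta_0\sim N(0,C_0)$, $\epsilon_s\sim N(0,1)$ and $\omega_s\sim N(0,W_s)$. Give the linear span of these variables the inner product $\langle g,h\rangle=\operatorname{Cov}(g,h)$. The $\eta_s$ are linearly independent.

Given $\Sigma$, the MVDLM consists of $q$ correlated copies of this model. Write $Y_j(g)$ for the $j$th copy of $g$. Thus $Y_j(\eta_s)=y_{sj}$, the vector $Y_j(\theta_s)$ is column $j$ of $\Theta_s$, and
$$\operatorname{Cov}(Y_i(g),Y_j(h)\mid\Sigma)=\Sigma_{ij}\langle g,h\rangle .$$
At time $t$ the data are the values of each $Y_j$ on
$$\mathcal H_j=\operatorname{span}\{\eta_s:s\in T_j(t)\}.$$

For non-empty $S$, define
$$\mathcal E_S=\{g: g\in\mathcal H_j\text{ for }j\in S,\ \ g\perp\mathcal H_i\text{ for }i\notin S\},\qquad \mathcal E_S^0=\{g\in\mathcal E_S:g\perp\theta_t\}.$$
These spaces are orthogonal for distinct $S$. Let $n_S=\dim\mathcal E^0_S$, and let
$$D_S=\sum_g Y_S(g)Y_S(g)',$$
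summed over an orthonormal basis of $\mathcal E_S^0$. What remains of series $j$ is
$$\mathcal C_j=\mathcal H_j\ominus\bigoplus_{S\ni j}\mathcal E_S^0,$$
where $\ominus$ denotes orthogonal complement. The *core* $c_t$ lists the values of $Y_j$ on a basis of $\mathcal C_j$, for all $j$. We write $\mathcal C_j(t)$ and so on when the time needs to be shown.

### 3.2 Conjugate Evolution and Updating

**Theorem 1.** *Let $\beta=1$. For every model and schedule,*
$$p(\Theta_t,\Sigma|\mathcal D_t)\ \propto\ p_0(\Sigma)\,p(c_t|\Sigma)\,p(\Theta_t|c_t,\Sigma)\prod_S|\Sigma_S|^{-n_S/2}\operatorname{etr}(-\Sigma_S^{-1}D_S/2).\tag{2}$$
*The two normal laws in (2) are specified by $\Sigma$ and the known Gram matrix of $\theta_t$ and the bases of the $\mathcal C_j$. For any pattern $O_{t+1}$, the posterior at time $t+1$ has the same form and is obtained as follows.*

1. *Evolve. Extend the Gram matrix using $\theta_{t+1}=G_{t+1}\theta_t+\omega_{t+1}$ and $\eta_{t+1}=F_{t+1}'\theta_{t+1}+\epsilon_{t+1}$.*
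2. *Append. For $j\in O_{t+1}$, put $\mathcal C_j^+=\mathcal C_j+\operatorname{span}\{\eta_{t+1}\}$ and add $y_{t+1,j}$ to the core. For other $j$, put $\mathcal C_j^+=\mathcal C_j$.*
3. *Pool. Let $\Delta_S$ consist of the vectors that lie in $\mathcal C_j^+$ for all $j\in S$ and are orthogonal to $\theta_{t+1}$ and to $\mathcal C_i^+$ for all $i\notin S$. For each $g$ in an orthonormal basis of $\Delta_S$, add $1$ to $n_S$ and $Y_S(g)Y_S(g)'$ to $D_S$. The new core spaces are $\mathcal C_j^+\ominus\bigoplus_{S\ni j}\Delta_S$.*

The subspaces and the linear maps applied to the core are data-free. The recursion does not revisit past observations.

Any other initial density for $(\Theta_0,\Sigma)$, including any NIW-CNIW prior, is also covered. Apply the theorem with $C_0=I$ to the stacked state $(\theta_t',\theta_0')'$, and multiply (2) by the ratio of the two priors.

### 3.3 Minimality

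For non-empty $S$, define the following sets of times $s\le t$:
$$A_S=\{s:O_s=S\},\qquad U_S=\{s:O_s\supsetneq S\},\qquad B_S=\{s:O_s\text{ is incomparable with }S\}.$$
Put
$$r_S=\operatorname{rank}\operatorname{Cov}\big(\eta_{A_S},\,(\eta_{B_S},\theta_t)\ \big|\ \eta_{U_S}\big),\qquad \kappa(n,m)=\sum_{l=1}^{\min(n,m)}(m-l+1).$$
The number $\kappa(n,m)$ counts the free entries of an $n\times m$ upper trapezoidal matrix. It equals $m(m+1)/2$ when $n\ge m$.

**Theorem 2.** *In every model, $n_S=|A_S|-r_S$ and the core has $\sum_S|S|r_S$ entries. Suppose that every $G_s$ is invertible. Then the following hold for every schedule and every $t$.*

*(a) For every $\beta\in(0,1]$, the posterior determines the core.*

*(b) For $\beta=1$, two data sets give the same posterior if and only if they have the same core and the same matrices $D_S$.*

*(c) The filter dimension for $\beta=1$ is*
$$d_t(1)=\sum_S\big\{|S|\,r_S+\kappa(|A_S|-r_S,\,|S|)\big\}.\tag{3}$$

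*Without invertibility, the right side of (3) is still an upper bound on $d_t(1)$.*

Invertibility holds for polynomial and damped trends, seasonal components and dynamic regressions. It cannot be dropped from (3). Take $p=1$ and $F_s=W_s=1$, with $G_s=0$ for odd $s$ and $G_s=1$ for even $s$. Alternate the patterns $\{1\}$ and $\{2\}$. Successive pairs of observations are then independent and identically distributed given $\Sigma$. Five numbers suffice at even $t$, although $r_{\{1\}}=t/2$.

### 3.4 Counting the Dimension

For each $S$, run a counter that starts at $0$:

- at a time in $A_S$, raise it by one unless it equals $p$;
- at a time in $B_S$, lower it by one unless it equals $-p$.

Let $\mu_S$ be the number of raises up to time $t$. Call a model *regular* if every $G_s$ is invertible and $r_S=\mu_S$ for all schedules, all $S$ and all $t$. "Almost every time-invariant model" refers to Lebesgue measure on $(F,G,W,C_0)$, with $W$ and $C_0$ s.p.d.

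**Theorem 3.** *In every model, $r_S\le\mu_S$. Every model with $p=1$, $F_s\ne0$, $G_s\ne0$ and $W_s>0$ for all $s$ is regular. For each $p$, almost every time-invariant model is regular.*

In a regular model, (3) therefore depends only on $p$ and the schedule.

**Corollary.** *In a regular model, $\sup_t d_t(1)<\infty$ if and only if no two incomparable patterns both occur infinitely often. This condition is sufficient in every model.*

Indeed, the times in $B_S$ divide $A_S$ into runs, and each run contributes between $1$ and $2p$ raises. The $\kappa$ terms in (3) are bounded.

### 3.5 Discounted Volatility

Series $i$ is *crossed* at time $s$ if $T_i(s)$ is incomparable with some $T_k(s)$. The observation $y_{sj}$ is *tangled* if some $i\in O_s$ is crossed at time $s$ and has $T_i(s)\subseteq T_j(s)$. The choice $i=j$ is allowed. Let $\tau_t$ count the tangled observations up to time $t$. It is zero for nested schedules.

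**Theorem 4.** *Fix $\beta\in(0,1)$. For almost every time-invariant model, every schedule and every $t$,*
$$\tau_t\ \le\ d_t(\beta)\ \le\ \tau_t+2^{q+1}pq^3 .$$
*The upper bound holds in every model.*

## 4 Examples

In this section the model is regular. Statements that use Theorem 4 also exclude its null set of models.

**Staggered roll-out.** Take $\beta=1$ and nested patterns $S_1,\dots,S_K$, each used at least $p+q$ times. Every $B_S$ is empty, so $\mu_{S_k}=p$ and
$$d_t(1)=\sum_k\{p|S_k|+|S_k|(|S_k|+1)/2\}.$$
This is the number of free entries in the $(Z_k,H_k)$ of Proposition 1. In particular, the NIW-CNIW parametrization is minimal in its own setting.

**Staggered entry and exit.** Suppose each series is observed on its own interval of time. The schedule need not be nested, but the pattern changes at most $2q$ times. The core then has at most $2pq(2q+1)$ entries, however long the study lasts.

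Discounting changes this. Take $p=1$ and $q=2$, with series 2 observed only at time 1 and series 1 observed from time 2 onwards. Then $d_t(1)=4$ for $t\ge4$, whereas $d_t(\beta)\ge t-1$ for $\beta<1$.

**Switching treatments.** If two incomparable patterns alternate, then $\mu_S=|A_S|$ for both. The core is the whole data set, so the posterior determines every past observation, for every $\beta$. Together with Proposition 1, this gives a converse to the compositional theory. A collection of patterns admits a conjugate analysis of bounded dimension, for all schedules drawn from it, if and only if it is nested.

**Random gaps.** Let the patterns be independent and identically distributed. Put $a_S=P(O_t=S)$ and $b_S=P(O_t\text{ is incomparable with }S)$. The counter is a birth-death chain on $\{-p,\dots,p\}$ with stationary weights proportional to $a_S^lb_S^{2p-l}$, $0\le l\le2p$. Almost surely,
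$$\lim_{t\to\infty}\frac{d_t(1)}{t}=\sum_{S:\,a_S>0}|S|\,a_S\Big(1-\frac{a_S^{2p}}{\sum_{l=0}^{2p}a_S^lb_S^{2p-l}}\Big).$$
For $p=1$ and $q=2$, with entries missing independently with probability $\varepsilon\in(0,1)$, the limit is $4\varepsilon(1-\varepsilon)/3$. For $\beta<1$ it is $2(1-\varepsilon)$, the rate at which data arrive.

## 5 Summary Comments

With constant $\Sigma$, exact conjugate filtering extends to every observation schedule. Its cost is governed by alternation between incomparable patterns, so designs with staggered entry and exit need only bounded storage. Under discounting, each tangled observation costs one further dimension.

The results have limits. For non-nested schedules, (2) gives the density of $\Sigma$ up to a normalizing constant, and we do not claim a closed form for that constant. Theorem 4 concerns rule (1) and leaves an additive gap. Singular $G_t$, autoregressive predictors and the memory needed for approximate filtering remain to be studied.

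## Appendix A: Nested Patterns

**Proof of Proposition 1.** The likelihood of $y_{S_l}$ is $\prod_{k\le l}N(R_ky_{S_k};\,\Xi_k'F,\Psi_k)$, so the blocks stay independent.

Given $(\Gamma_k,\Psi_k)$, the forecast error in block $k\le l$ is $R_kz_k\sim N(0,v_k\Psi_k)$. Normal updating gives $\Xi_k$ the mean $(Z_k+C_kFz_k'/v_k)R_k'$ and the stated $C_k$. The forecast density is proportional to
$$|\Psi_k|^{-1/2}\operatorname{etr}\{-\Psi_k^{-1}R_kz_kz_k'R_k'/(2v_k)\},$$
which gives the updates of $m_k$ and $H_k$.

Under evolution, $\Xi_k$ becomes $G\Xi_k+\Omega_{S_k}R_k'$. Given $\Sigma$, the innovations $\Omega_{S_k}R_k'$ are independent $N(0,W,\Psi_k)$. Hence $Z_k\leftarrow GZ_k$ and $C_k\leftarrow GC_kG'+W$.

Finally, $|\Sigma|$ and the Jacobian of $\Sigma\mapsto(\Gamma_k,\Psi_k)_k$ are products of powers of the $|\Psi_k|$. Rule (1) therefore acts affinely on each $(m_k,H_k)$. ∎

## Appendix B: Conjugacy and Minimality

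### B.1 Proof of Theorem 1

Each $\mathcal E_S^0$ is orthogonal to $\theta_t$, to every $\mathcal C_j$ and to the other spaces $\mathcal E^0_{S'}$. Let $g$ range over orthonormal bases of the $\mathcal E_S^0$. Given $\Sigma$, the vectors $Y_S(g)$ are then independent $N(0,\Sigma_S)$ and independent of $(\Theta_t,c_t)$. Together with $c_t$ they form an invertible linear transform of the data. This proves (2).

A combination of $\eta_1,\dots,\eta_t$ that is orthogonal to $\theta_t$ is also orthogonal to $\theta_{t+1}$ and $\eta_{t+1}$. So $\mathcal E^0=\bigoplus_S\mathcal E_S^0(t)$ is orthogonal to $\theta_{t+1}$ and to every $\mathcal C_j^+$, and
$$\mathcal H_j(t+1)=\mathcal C_j^+\oplus\bigoplus_{S\ni j}\mathcal E_S^0(t).$$
The projection onto $\mathcal H_j(t+1)$ thus acts on $\mathcal E^0$ as it did at time $t$. On $(\mathcal E^0)^\perp$ it acts as the projection onto $\mathcal C_j^+$. Taking joint eigenspaces of these projections gives $\mathcal E_S^0(t+1)=\mathcal E_S^0(t)\oplus\Delta_S$, which is the stated recursion. ∎

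### B.2 An Operator Representation

Let $P_j$ be the orthogonal projection onto $\mathcal H_j$, and let $\mathcal X$ be the space of tuples $h=(h_1,\dots,h_q)$ with $h_j\in\mathcal H_j$. For a symmetric $q\times q$ matrix $M$, define
$$(V(M)h)_i=P_i\sum_jM_{ij}h_j,\qquad Lh=\big(\operatorname{Cov}(\theta_t,h_1),\dots,\operatorname{Cov}(\theta_t,h_q)\big).$$
The operator $V(M)$ is self-adjoint and linear in $M$, and $V(I)=I$.

Represent the data by the $x\in\mathcal X$ with $\langle x_j,g\rangle=Y_j(g)$ for $g\in\mathcal H_j$. For constant $\Sigma$ we have $x\sim N(0,V(\Sigma))$. Put $Q_t(\Sigma)=\langle x,V(\Sigma)^{-1}x\rangle$ and $Q_0=0$.

Rule (1) does not affect the law of the state given $\Sigma$. So for every $\beta$ this law is normal, with data-free variance and mean
$$\mathrm E(\Theta_t|\Sigma,\mathcal D_t)=\{LV(\Sigma)^{-1}x\}\,\Sigma.\tag{4}$$
Iterating (1) shows that $-2\log p(\Sigma|\mathcal D_t)$ is the sum of a data-free function of $\Sigma$, a term free of $\Sigma$, and
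$$Q_t^\beta(\Sigma)=\sum_{s=1}^t\beta^{t-s}\{Q_s(\Sigma)-Q_{s-1}(\Sigma)\}.\tag{5}$$
The function (5) is homogeneous of degree $-1$, so the additive constant is identified. Knowing the posterior is therefore equivalent to knowing (4) and (5) as functions of $\Sigma$.

Let $\mathcal X_S$ consist of the tuples with $h_j\in\mathcal E_S$ for $j\in S$ and $h_j=0$ otherwise. It is invariant under $V(M)$, which acts on it as $I\otimes M_S$. The orthogonal complement of all the $\mathcal X_S$ is also invariant. It is
$$\mathcal N=\mathcal N_1\times\dots\times\mathcal N_q,\qquad \mathcal N_j=\mathcal H_j\ominus\bigoplus_{S\ni j}\mathcal E_S .$$

### B.3 Two Lemmas

The first lemma is an eigenvector test for observability, in the manner of Hautus (1969).

**Lemma 1.** *Suppose that every $G_s$ and every principal submatrix of $M$ is invertible. If $V(M)h=0$ and $Lh=0$, then $h=0$.*

*Proof.* Write $h_j=\sum_sk_{sj}\eta_s$, with $k_{sj}=0$ for $j\notin O_s$. Suppose $h\ne0$, and let $s$ be the last time at which the vector $k_s$ is non-zero. Then
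$$0=\operatorname{Cov}(\theta_t,h_j)=G_t\cdots G_{s+1}\operatorname{Cov}(\theta_s,h_j).$$
So $\operatorname{Cov}(\theta_s,h_j)=0$, and $\langle\eta_s,h_j\rangle=\langle\epsilon_s,h_j\rangle=k_{sj}$.

For $i\in O_s$ we have $\eta_s\in\mathcal H_i$, and hence
$$0=\langle\eta_s,(V(M)h)_i\rangle=\sum_{j\in O_s}M_{ij}k_{sj}.$$
Invertibility of $M_{O_s}$ gives $k_s=0$, a contradiction. ∎

**Lemma 2.** *For a dense set of symmetric matrices $E$, the spectra of $V(E)|_{\mathcal N}$ and of the $E_S$, $S\neq\emptyset$, are pairwise disjoint.*

*Proof.* The determinant of a generic symmetric matrix is an irreducible polynomial. So the polynomials $f_S(M)=\det M_S$ are irreducible and pairwise coprime. We show that none of them divides $f(M)=\det V(M)|_{\mathcal N}$.

Fix $S$, and let $a\in\mathbb R^S$ have all entries equal to $|S|^{-1/2}$. Choose
$$M_S=I-aa',\qquad M_{S^c}=-I,\qquad M_{ij}=M_{ji}=a_j\quad(i\notin S,\ j\in S).$$
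Then $f_S(M)=0$. Suppose $V(M)h=0$, and put $g=\sum_{j\in S}a_jh_j$. The equations for $i\notin S$ say that $h_i=P_ig$. Take the inner product of equation $j\in S$ with $h_j$ and sum over $j$. This gives
$$0=\sum_{j\in S}\|h_j\|^2-\|g\|^2+\sum_{i\notin S}\langle g,h_i\rangle=\sum_{j\in S}\|h_j-a_jg\|^2+\sum_{i\notin S}\|P_ig\|^2.$$
Hence $g\in\mathcal E_S$ and $h\in\mathcal X_S$. So $V(M)$ is injective on $\mathcal N$, and $f(M)\ne0$.

The substitution $(E,\lambda)\mapsto(E-\lambda I,\lambda)$ is an invertible linear change of variables. Thus $f(E-\lambda I)$ and the $f_S(E-\lambda I)$ are pairwise coprime in $\mathbb R[E,\lambda]$. They are monic in $\lambda$ up to sign, so their pairwise resultants in $\lambda$ are non-zero polynomials in $E$. Take $E$ outside the zero sets of these resultants. ∎

### B.4 Proof of Theorem 2

**Dimensions.** The space $\bigcap_{j\in S}\mathcal H_j$ is spanned by $\eta_{A_S}$ and $\eta_{U_S}$. The space $\sum_{i\notin S}\mathcal H_i$ is spanned by $\eta_{U_S}$ and $\eta_{B_S}$. So the elements of $\mathcal E_S^0$ are the variables
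$$k'\{\eta_{A_S}-\mathrm E(\eta_{A_S}|\eta_{U_S})\}$$
that are orthogonal to $\eta_{B_S}$ and $\theta_t$. Hence $n_S=|A_S|-r_S$. There are $\sum_S|S||A_S|$ observations in all, which leaves $\sum_S|S|r_S$ in the core.

**Part (a).** Let $x$ and $\tilde x$ give the same posterior, and put $w=x-\tilde x$. By (4), $LV(\Sigma)^{-1}w=0$ for all s.p.d. $\Sigma$.

Take $E$ from Lemma 2, and let $w=\sum_\lambda w_\lambda$ be the spectral decomposition of $w$ under $V(E)$. Setting $\Sigma=I+uE$ gives
$$\sum_\lambda(1+u\lambda)^{-1}Lw_\lambda=0$$
for all small $u$. Therefore $Lw_\lambda=0$ for each $\lambda$.

If $\lambda$ is an eigenvalue on $\mathcal N$, then every principal submatrix of $M=E-\lambda I$ is invertible. Also $V(M)w_\lambda=0$, so Lemma 1 gives $w_\lambda=0$.

The $w_\lambda$ with $\lambda$ in the spectrum of $E_S$ add up to the component of $w$ in $\mathcal X_S$. That component is annihilated by $L$, so its coordinates lie in $\mathcal E_S^0$. Thus $w_j\perp\mathcal C_j$ for every $j$, and the two cores agree.

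**Part (b).** Sufficiency is Theorem 1. Conversely, equal posteriors give equal cores and equal functions $Q_t$. Hence
$$\sum_S\operatorname{tr}\{\Sigma_S^{-1}(D_S-\tilde D_S)\}=0\quad\text{for all s.p.d. }\Sigma .$$
Set $\Sigma=I+uE$ again. The spectra of the $E_S$ are disjoint, so $\operatorname{tr}\{\Pi(D_S-\tilde D_S)\}=0$ for every spectral projection $\Pi$ of $E_S$. Therefore $\operatorname{tr}\{E_S(D_S-\tilde D_S)\}=0$ for a dense set of $E$, and $D_S=\tilde D_S$.

**Part (c).** Write $D_S=X_S'X_S$, where the $n_S\times|S|$ matrix $X_S$ has rows $Y_S(g)'$. Factor $X_S=J_SK_S$, with $J_S$ orthogonal and $K_S$ upper trapezoidal with non-negative diagonal. The core and the $K_S$ determine the posterior, and their total number of entries is the right side of (3). Call this number $d$.

Consider the dense open set where the first $\min(n_S,|S|)$ columns of each $X_S$ are linearly independent. There $K_S$ has positive diagonal, is determined by $D_S$, and is continuous in the data. This proves the upper bound, without any assumption on $G_s$.

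Now take any statistic that determines the posterior and is continuous on a dense open set. Choose a data point in both open sets. Fix the $J_S$, and vary the core and the $K_S$ slightly. By (b), the statistic is a continuous injection on this $d$-dimensional slice. By invariance of domain, it has at least $d$ coordinates. ∎

## Appendix C: The Counting Rule

We use the following result of Schoenberg and Whitney (1953). Let $\phi(x)=x^{p-1}/(p-1)!$ for $x>0$, and $\phi(x)=0$ otherwise. For $a_1<\dots<a_r$ and $u_1<\dots<u_r$, the determinant $\det[\phi(a_i-u_j)]$ is non-negative. It is positive if $a_{i-p}<u_i<a_i$ for all $i$. Conditions with a non-positive index are void.

Put $k_p(a,b)=\int_0^\infty\phi(a-u)\phi(b-u)\,du$. The next lemma is a standard consequence in the theory of total positivity (see Karlin, 1968).

**Lemma 3.** *If $(a_i)$ and $(b_i)$ are positive increasing sequences of length $r$, with $a_{i-p}<b_i$ and $b_{i-p}<a_i$, then $\det[k_p(a_i,b_j)]>0$.*

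*Proof.* By the integral Cauchy–Binet formula, the determinant equals
$$\int_{0<u_1<\dots<u_r}\det[\phi(a_i-u_j)]\,\det[\phi(b_i-u_j)]\,du .$$
The integrand is non-negative. It is positive when each $u_i$ lies just below $\min(a_i,b_i)$. ∎

**Proof of Theorem 3.** Fix $S$ and omit it from the notation. Let $a(s)$ and $b(s)$ be the numbers of raises and lowerings up to time $s$. Then
$$a(s)=\min\{a(s-1)+1,\ b(s-1)+p\}\quad(s\in A),$$
$$b(s)=\min\{b(s-1)+1,\ a(s-1)+p\}\quad(s\in B),\tag{6}$$
and each count is unchanged at other times.

**Upper bound.** Choose a non-singular $r_S\times r_S$ submatrix of the matrix that defines $r_S$. Let $\hat a(s)$ count its rows with times at most $s$. Let $\hat b(s)$ count its columns from $B$ with times at most $s$.

Given $\theta_s$ and $\eta_U$, the variables $\eta_1,\dots,\eta_s$ are independent of $\theta_t$ and of all later $\eta$'s. The cross-covariance of these two groups given $\eta_U$ therefore has rank at most $p$. The selected rows are linearly independent, so $\hat a(s)\le\hat b(s)+p$. The selected columns give $\hat b(s)\le\hat a(s)+p$ in the same way.

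Thus $\hat a$ and $\hat b$ satisfy (6) with "$\le$" in place of "$=$". Induction gives $\hat a\le a$ and $\hat b\le b$. Hence $r_S=\hat a(t)\le a(t)=\mu_S$.

**A candidate minor.** Let $a_1<\dots<a_\mu$ be the times of the raises. List the times of the lowerings, followed by $t+1,\dots,t+p$. Since $b(t)\ge\mu-p$, this list has at least $\mu$ terms. Call the first $\mu$ of them $b_1<\dots<b_\mu$. The counter stays in $[-p,p]$, so $a_{i-p}<b_i$ and $b_{i-p}<a_i$.

For $s>t$, the column $\operatorname{Cov}(\eta_A,\eta_s|\eta_U)$ is a linear combination of the columns of $\operatorname{Cov}(\eta_A,\theta_t|\eta_U)$. It is therefore enough to show that
$$\det[\operatorname{Cov}(\eta_{a_i},\eta_{b_j}|\eta_U)]\ne0.\tag{7}$$

**The case $p=1$.** Given $\eta_U$, the precision matrix of $(\theta_1,\dots,\theta_{t+1})$ is tridiagonal with non-zero off-diagonal entries $-G_s/W_s$. So these variables form a Markov chain whose consecutive correlations have absolute value in $(0,1)$. Their covariances can be written as $\sigma_a\sigma_b\min(z_a,z_b)$, with $\sigma_s\ne0$ and $0<z_1<z_2<\cdots$.

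Now $k_1(z,z')=\min(z,z')$, every $F_s$ is non-zero, and no $a_i$ equals any $b_j$. Lemma 3 therefore gives (7).

**General $p$.** The determinant in (7) is a rational function of $(F,G,W,C_0)$, with no poles where $W,C_0\succeq0$. We exhibit one such point where it is non-zero.

Let $X(s)=\int_0^s\phi(s-u)\,dw(u)$ for a standard Brownian motion $w$, and take
$$\theta_s=\sqrt\varepsilon\,\big(X(s),X^{(1)}(s),\dots,X^{(p-1)}(s)\big)',\qquad F=(1,0,\dots,0)'.$$
This is a time-invariant model with $C_0=0$. For distinct $a,b\notin U$,
$$\operatorname{Cov}(\eta_a,\eta_b|\eta_U)=\varepsilon k_p(a,b)+O(\varepsilon^2).$$
By Lemma 3, (7) holds for small $\varepsilon>0$.

The rational function is thus not identically zero, and it vanishes only on a null set. There are countably many finite schedules, and $G$ is invertible almost everywhere. ∎

## Appendix D: Discounted Volatility

### D.1 The Upper Bound in Theorem 4

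By the decomposition in B.2, $Q_s(\Sigma)$ is the sum of two parts. One is determined by the values of the $Y_j$ on the spaces $\mathcal N_j(s)$. The other has the form $\sum_S\operatorname{tr}(\Sigma_S^{-1}\hat D_{S,s})$.

By (4) and (5), the posterior is therefore determined by one symmetric matrix for each $S$, together with the values of each $Y_j$ on
$$\mathcal Z_j=\mathcal C_j(t)+\sum_{s\le t}\mathcal N_j(s).$$
It remains to bound $\dim\mathcal Z_j$.

Let $I_j(s)$ be the union of the sets $T_i(s)\subseteq T_j(s)$ over crossed series $i$. Then $y_{sj}$ is tangled exactly when $s\in I_j(s)$. We claim that
$$\mathcal N_j(s)\subseteq\mathcal K:=\operatorname{span}\{\eta_{s'}:s'\in I_j(s)\}.\tag{8}$$

If $j$ is crossed, then $\mathcal K=\mathcal H_j$ and there is nothing to prove. Otherwise each $T_i$ is comparable with $T_j$, and one of three cases applies:

- $T_i\supseteq T_j$, and $P_i$ is the identity on $\mathcal H_j\ominus\mathcal K$;
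- $T_i\subseteq I_j$, and $P_i$ vanishes on $\mathcal H_j\ominus\mathcal K$;
- $i$ is not crossed and $I_j\subseteq T_i\subseteq T_j$.

These cases are exhaustive, because an uncrossed $T_i$ is comparable with each set in the union $I_j$. The sets in the third case form a chain. So all the $P_i$ preserve $\mathcal H_j\ominus\mathcal K$ and commute on it. This space is then spanned by joint eigenvectors and lies in $\bigoplus_{S\ni j}\mathcal E_S$. This proves (8).

The relation $\{(i,k):T_i(s)\subseteq T_k(s)\}$ can only shrink as $s$ increases. So it is constant on each of $m\le q^2$ intervals $(s_{l-1},s_l]$, where $0=s_0<\dots<s_m=t$. If $s'\le s$ lie in the same interval, then $s'\in I_j(s)$ exactly when $y_{s'j}$ is tangled.

Let $s\in(s_{l-1},s_l]$. The recursion of Theorem 1 gives
$$\mathcal N_j(s)\subseteq\mathcal C_j(s)\subseteq\mathcal C_j(s_{l-1})+\operatorname{span}\{\eta_{s'}:s_{l-1}<s'\le s\}.$$
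Put $\mathcal T_j=\operatorname{span}\{\eta_{s'}:s'\le t,\ y_{s'j}\text{ is tangled}\}$. By (8) and the linear independence of the $\eta$'s,
$$\mathcal N_j(s)\subseteq\mathcal C_j(s_{l-1})+\mathcal T_j .$$

Also $\mathcal C_j(s)=\mathcal N_j(s)\oplus\mathcal L_j(s)$, where $\mathcal L_j(s)=\bigoplus_{S\ni j}(\mathcal E_S\ominus\mathcal E_S^0)$ has dimension at most $2^{q-1}p$. Induction on $l$ now gives
$$\mathcal Z_j\subseteq\mathcal T_j+\sum_{l=1}^m\mathcal L_j(s_l).$$
Summing over $j$ and adding the symmetric matrices,
$$d_t(\beta)\le\tau_t+2^{q-1}pq^3+2^qq^2\le\tau_t+2^{q+1}pq^3.\qquad∎$$

### D.2 The Lower Bound in Theorem 4

Fix the schedule and $t$. Let $\mathcal Q$ be the linear span, over s.p.d. $\Sigma$, of the quadratic forms $x\mapsto Q_t^\beta(\Sigma)$. We first show that in one particular model the differentials of these forms span at least $\tau_t$ dimensions.

**The model.** Take $F=(1,0,\dots,0)'$, $G=I$, $W=0$ and $C_0=\gamma^{-1}I$, where $\gamma>0$ is transcendental. Then $\eta_s=\theta+\epsilon_s$ for a single variable $\theta\sim N(0,1/\gamma)$.

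Fix two series $i$ and $k$. Call $s\le t$ *active* if $T_i(s)$ and $T_k(s)$ are incomparable and $O_s$ contains $i$ or $k$. At an active time, let $a$, $b$ and $n$ count the times so far at which, of these two series, only $i$, only $k$, or both were observed.

Conditionally on the $n$ shared variables, the cross-covariance of the other two groups has rank one. So $\mathcal H_i(s)$ and $\mathcal H_k(s)$ have exactly one canonical correlation other than $0$ and $1$. It is simple, and it is given by
$$\rho_s^2=\frac{ab}{(\gamma+n+a)(\gamma+n+b)}.$$
Let $g_s\in\mathcal H_i(s)$ and $\tilde g_s\in\mathcal H_k(s)$ be the unit canonical vectors. Then
$$g_s\ \propto\sum_{s'\in T_i(s)\setminus T_k(s)}\eta_{s'}-\frac{a}{\gamma+n}\sum_{s'\in T_i(s)\cap T_k(s)}\eta_{s'}.\tag{9}$$

The $\rho_s$ are distinct. Since $\gamma$ is transcendental, equality of two of them would force equal values of $a+b+2n$. But this quantity strictly increases along the active times.

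**Separating the poles.** Let $E_{ik}$ have ones in positions $(i,k)$ and $(k,i)$, and zeros elsewhere. At an active time $s$, the eigenvalues of $V(E_{ik})$ other than $0$ and $\pm1$ are $\pm\rho_s$, with eigenvectors $(g_s,\pm\tilde g_s)/\sqrt2$. These remain unchanged until the next active time $s^+$.

Put $\xi_s=Y_i(g_s)$ and $\zeta_s=Y_k(\tilde g_s)$. By (5), the coefficient of $(1\pm u\rho_s)^{-1}$ in the partial fraction expansion of $Q_t^\beta(I+uE_{ik})$ is
$$w_s(\xi_s\pm\zeta_s)^2/2,\qquad w_s=\beta^{t-s}-\beta^{t-s^+}.$$
The second term of $w_s$ is omitted for the last active time. Since $\beta<1$, we have $w_s\ne0$.

Next let $j\notin\{i,k\}$ satisfy $T_i(s)\subseteq T_j(s)$. At any time $s'$, put $h=V(I+uE_{ik})^{-1}x$. Then $h_j=x_j$, and
$$\frac{\partial}{\partial v}Q_{s'}(I+uE_{ik}+vE_{ij})\Big|_{v=0}=-2\langle h_i,x_j\rangle .$$
For $s\le s'<s^+$, the coefficient of $(1+u\rho_s)^{-1}$ in $h_i$ is $g_s(\xi_s+\zeta_s)/2$. At other times it is zero. For $s'\ge s$ we have $g_s\in\mathcal H_j(s')$, so $\langle g_s,x_j\rangle=Y_j(g_s)$. The corresponding coefficient in the derivative of $Q_t^\beta$ is therefore
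$$-w_s(\xi_s+\zeta_s)Y_j(g_s).$$

The space $\mathcal Q$ is finite-dimensional, so it contains these derivatives and partial fraction coefficients. Hence it contains $(\xi_s\pm\zeta_s)^2$ and $(\xi_s+\zeta_s)Y_j(g_s)$.

Choose $x$ at which every $\xi_s\pm\zeta_s$ is non-zero, for all pairs $(i,k)$. The differentials of the forms in $\mathcal Q$ at $x$ then span a space containing all the functionals $\xi_s$, $\zeta_s$ and $Y_j(g_s)$ above.

**Counting.** For each tangled $y_{sj}$, choose a crossed $i\in O_s$ with $T_i(s)\subseteq T_j(s)$. Choose $k$ with $T_k(s)$ incomparable with $T_i(s)$. Then $s$ is active for $(i,k)$, and $j\ne k$. So $Y_j(g_s)$ belongs to the span just found; it equals $\xi_s$ if $j=i$.

By (9), this functional involves only series $j$ at times up to $s$, and its coefficient on $y_{sj}$ is non-zero. These $\tau_t$ functionals are triangular within each series, and hence linearly independent.

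**Almost every model.** It follows that there are s.p.d. matrices $\Sigma^{(1)},\dots,\Sigma^{(\tau_t)}$ for which the map from the data to $\big(Q_t^\beta(\Sigma^{(l)})\big)_l$ has a non-zero Jacobian minor of order $\tau_t$. This minor is a polynomial in the data. Its coefficients are rational in $(F,G,W,C_0)$, with no poles where $W,C_0\succeq0$. So it is a non-zero polynomial in the data for almost every model.

In such a model, any dense open set of data contains a point where the minor is non-zero. The map is injective on a small $\tau_t$-dimensional slice through that point. The posterior determines $Q_t^\beta$, so any statistic that determines the posterior is injective on the slice. Invariance of domain gives $d_t(\beta)\ge\tau_t$. Taking the union of the exceptional null sets over the countably many finite schedules completes the proof. ∎
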